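\documentclass[a4paper, 11pt, oneside, notitlepage]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\inter}{\mathrm{int}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\title[Determining a manifold from a single point]{Determining a Riemannian manifold from semilinear elliptic measurements at a single point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\Delta_g u + q u^m = 0$, $m \geq 3$, on an unknown compact Riemannian manifold of dimension at least three with connected boundary. The unknown coefficient $q$ is any nonzero smooth function of one sign that is supported in the interior. We prove that the values of the Dirichlet-to-Neumann map at one boundary point determine the manifold, the metric and $q$ up to isometry. No condition is placed on the geometry, or on the size or regularity of the support of $q$. The conclusion is false when $q = 0$. In Euclidean domains the same data determine $q$ together with an unknown linear potential.
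\end{abstract}

\maketitle

\section{Introduction}

This article concerns the anisotropic Calder\'on problem with only one receiver. For the Laplace equation, the flux at one boundary point does not determine the metric. We show that it does as soon as a power type nonlinearity of one sign acts somewhere in the interior, however small the region where it acts.

Higher order linearization was introduced for wave equations in \cite{KLU}, and for semilinear elliptic equations in \cite{FO, LLLS}. Partial data results followed in \cite{KU, LLLSpartial}. Salo and Tzou \cite{ST} proved that in a Euclidean domain the coefficient $q$ in $\Delta u + q u^m = 0$ is determined by the Dirichlet-to-Neumann map (DN map) at a single point, and they extended this to certain transversally anisotropic and complex manifolds. Unbounded coefficients were treated in \cite{Nurminen}. In these single point results the linear part of the equation is known. For a semilinear biharmonic equation, \cite{FLLZ} also recovers a linear potential from a single point, under boundary nonvanishing and analyticity assumptions. For nonlinear wave equations, one point suffices to find the geometry \cite{Tzou}.

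In the elliptic case the usual way to find the geometry is to apply a theorem on the linear Calder\'on problem to the first linearization. Such a theorem is now available for all smooth metrics in dimensions $n \geq 3$ \cite{OpenAI}; see also \cite{Local}. It requires measurements on an open set. With one receiver the first linearization is insufficient, and the metric must be extracted from the nonlinear terms.

Let $(M,g)$ be a compact connected smooth Riemannian manifold with smooth boundary, let $q \in C^{\infty}_c(M^{\inter})$, and let $m \geq 2$ be an integer. All functions are real valued. For small $f \in C^{2,\alpha}(\p M)$ the problem
\begin{equation} \label{eq_main}
\left\{ \begin{array}{rl}
\Delta_g u + q(x) u^m = 0 & \text{ in } M, \\[3pt]
u = f & \text{ on } \p M
\end{array} \right.
\end{equation}
has a unique small solution, which depends analytically on $f$ by the implicit function theorem. The DN map is $\Lambda_{g,q}(f) = \p_{\nu} u|_{\p M}$. We say that $q$ has \emph{one sign} if $q \geq 0$ or $q \leq 0$.

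\begin{thm} \label{thm_main}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be compact connected Riemannian manifolds of dimension $n \geq 3$ with the same smooth boundary $\p M$, and let $m \geq 3$. Let $q_j \in C^{\infty}_c(M_j^{\inter})$ each have one sign, with $q_1 \not\equiv 0$. Let $E \subset \p M$ consist of one point from each component of $\p M$. If
\begin{equation} \label{assumption}
\Lambda_{g_1,q_1}(f)(x_0) = \Lambda_{g_2,q_2}(f)(x_0), \qquad x_0 \in E,
\end{equation}
for all sufficiently small $f \in C^{2,\alpha}(\p M)$, then there is a diffeomorphism $\Theta: M_1 \to M_2$ with
\[
\Theta|_{\p M} = \mathrm{Id}, \qquad g_1 = \Theta^* g_2, \qquad q_1 = q_2 \circ \Theta.
\]
\end{thm}

If $\p M$ is connected, the measurement is made at a single point. The condition $q_1 \not\equiv 0$ is then necessary for every $(M_1,g_1)$, see Remark \ref{rmk_sharp}. Note that the equation is linear near the boundary. The nonlinear part of the DN map is therefore smoothing, and it has no boundary singularities from which the metric could be read. The result also gives something new in the Euclidean setting of \cite{ST}.

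\begin{thm} \label{thm_euclid}
Let $\Omega \subset \R^n$, $n \geq 3$, be a bounded domain with smooth connected boundary, let $x_0 \in \p \Omega$, and let $m \geq 3$. Let $V_j \in C^{\infty}(\ol{\Omega})$ be such that the first Dirichlet eigenvalue of $-\Delta + V_j$ is positive, and let $q_j \in C^{\infty}_c(\Omega)$ each have one sign, with $q_1 \not\equiv 0$. If the DN maps of the equations
\[
\Delta u - V_j u + q_j u^m = 0, \qquad j = 1,2,
\]
agree at $x_0$ for all small Dirichlet data, then $V_1 = V_2$ and $q_1 = q_2$.
\end{thm}

The first step is to show that one receiver already sees the whole nonlinear part of the DN map. We use the receiver as a source and let its strength tend to infinity.

\begin{thm} \label{thm_reciprocity}
Under the assumptions of Theorem \ref{thm_main}, with $m = 2$ also allowed, one has for all small $f$
\[
(\Lambda_{g_1,q_1}(f) - \Lambda_{g_1,0} f) \,dS_{g_1} = (\Lambda_{g_2,q_2}(f) - \Lambda_{g_2,0} f) \,dS_{g_2} \quad \text{on } \p M.
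\]
\end{thm}

If $P_j$ denotes harmonic extension in $(M_j,g_j)$ and $m \geq 3$, this leads to
\begin{equation} \label{quartic}
\int_{M_1} q_1 \prod_{i=1}^4 P_1 f_i \,dV_{g_1} = \int_{M_2} q_2 \prod_{i=1}^4 P_2 f_i \,dV_{g_2}, \qquad f_i \in C^{\infty}(\p M).
\end{equation}
The two sides involve different manifolds, so density of products of harmonic functions does not apply. We use positivity instead. It shows that the outer boundaries of $\supp(q_1)$ and $\supp(q_2)$ can be identified so that $P_1 f$ and $P_2 f$ agree there to infinite order. These boundaries may be very irregular. Nevertheless one can cut $M_1$ along the first one and insert the corresponding part of $M_2$, obtaining a \emph{smooth} manifold with the same linear DN map as $M_1$. We then apply the following theorem, first to this pair of manifolds and afterwards to the complements of a small interior ball.

\begin{thm} \label{thm_linear}
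Let $(M_j,g_j)$, $j=1,2$, be compact connected smooth Riemannian manifolds of dimension $n \geq 3$ having a nonempty union $\Gamma$ of boundary components in common. Assume that $g_1 = g_2$ near $\Gamma$ in boundary normal coordinates, and that $\Lambda_{g_1,0} f = \Lambda_{g_2,0} f$ on $\Gamma$ for all smooth $f$ supported in $\Gamma$. Then there is an isometry $M_1 \to M_2$ equal to the identity on $\Gamma$.
\end{thm}

For two metrics on one manifold this is contained in the main theorem of the preprint \cite{OpenAI}, on which Theorems \ref{thm_main} and \ref{thm_euclid} thus depend. The appendix states that theorem and reduces Theorem \ref{thm_linear} to it. The other results we use are classical. Identifying points through the values of harmonic functions is the Poisson embedding idea of \cite{LLS}, and our concentrating solutions are a form of the localized potentials of \cite{Gebauer}. Testing quadratic forms on them is analogous to recovering the boundary symbol of a Toeplitz operator.

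The argument does not cover sign changing $q$, coefficients whose support reaches $\p M$, or $m = 2$ in Theorem \ref{thm_main}. As in the manifold result of \cite{ST}, the Dirichlet data range over the whole boundary.

\section{Proof of Theorem \ref{thm_reciprocity}}

We omit the index $j$ in statements that hold on each manifold. Let $G$ be the Dirichlet Green operator of $-\Delta_g$, with kernel $G(x,y)$. Let $P(x,y)$ be the Poisson kernel, and put
\[
\Psi = \sum_{x_0 \in E} P(\,\cdot\,,x_0).
\]

The small solution of \eqref{eq_main} satisfies $u = Pf + G(q u^m)$. The $k$th term of its power series is homogeneous of degree $1 + k(m-1)$ in $f$ and of degree $k$ in $q$. Hence \eqref{assumption} holds term by term, and it remains true if both $q_j$ are replaced by $-q_j$. The term $k=1$ with $f = 1$ gives $\int q_1 \Psi_1 \,dV = \int q_2 \Psi_2 \,dV$. Since $\Psi_j > 0$, the function $q_2$ is nonzero and has the same sign as $q_1$. After changing notation we may therefore assume, in this section and the next, that the equations are
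\[
\Delta_g u = q u^m, \qquad q \geq 0.
\]

The term $k=0$ gives $\Lambda_{g_1,0} f(x_0) = \Lambda_{g_2,0} f(x_0)$. The operator $\Lambda_{g,0}$ is pseudodifferential with principal symbol $\abs{\xi}_g$. Testing with oscillating functions shows that the boundary metrics agree at $x_0$. In particular,
\begin{equation} \label{densities}
dS_{g_1} = dS_{g_2} \quad \text{at the points of } E.
\end{equation}

For smooth $f > 0$ and $t \geq 0$, let $u_{f,t}$ be the positive solution of
\[
u = v - G(q u^m), \qquad v = Pf + t \Psi.
\]
It exists and is unique: $z = v - u \in H^1_0(M)$ solves the monotone equation $-\Delta_g z = q (v-z)_+^m$, and $0 < u \leq v$ in the interior by the maximum principle. Put $W = W_{f,t} = m q u_{f,t}^{m-1} \geq 0$. The operator $I + GW$ is invertible on $C(\supp(q))$, so on $\supp(q)$ the solution depends analytically on $v$. For $h \in C^{\infty}(\p M)$ define
\begin{equation} \label{def_b}
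B_{f,t}(h) = \int_M (Ph) \, W (I + GW)^{-1} Ph \,dV.
\end{equation}
The operator $W(I+GW)^{-1}$ is symmetric. The form $B_{f,t}$ is the quadratic form of the difference of the DN maps of $-\Delta_g + W$ and $-\Delta_g$. We also have
\begin{equation} \label{variational}
B_{f,t}(h) = \min_{z \in H^1_0(M)} \int_M \big( \abs{\nabla z}^2 + W (Ph - z)^2 \big) \,dV.
\end{equation}
The minimizer is $z = Ph - w$, where $(-\Delta_g + W) w = 0$ and $w|_{\p M} = h$.

\begin{lem} \label{lemma_limit}
As $t \to \infty$, $B_{f,t}(h)$ converges to a limit that is independent of $f$.
\end{lem}
\begin{proof}
Let $B_{\infty}(h)$ be the infimum of $\int \abs{\nabla z}^2 \,dV$ over all $z \in H^1_0(M)$ with $z = Ph$ a.e.\ on $\{ q > 0 \}$. By \eqref{variational}, $B_{f,t}(h) \leq B_{\infty}(h)$.

Choose a collar $\{ d(x,\p M) \leq 2\eps \}$ disjoint from $\supp(q)$. There $u_{f,t}$ is positive and harmonic, and it dominates $t$ times the sum of the Poisson kernels of the collar with poles in $E$. Every component of the collar contains such a pole. Thus $u_{f,t} \geq ct$ on $\{ d(x,\p M) = \eps \}$ for some $c > 0$. Moreover
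\[
(-\Delta_g + W) u_{f,t} = (m-1) q u_{f,t}^m \geq 0.
\]
The function $w = w_t$ above satisfies $\abs{w_t} \leq \sup \abs{h}$, so comparison in $\{ d(x,\p M) \geq \eps \}$ gives $\abs{w_t} \leq C t^{-1} u_{f,t}$ there. Evaluating the inequality $G(q u_{f,t}^m) \leq Pf + t\Psi$ at a fixed interior point gives $\int q u_{f,t}^m \,dV \leq C(1+t)$. Consequently
\[
\int_M q \abs{w_t}^m \,dV \leq C t^{-m} (1+t) \to 0.
\]
The minimizers $Ph - w_t$ are bounded in $H^1_0(M)$, and each of their weak limits equals $Ph$ a.e.\ on $\{ q > 0 \}$. By lower semicontinuity, $\liminf B_{f,t}(h) \geq B_{\infty}(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_reciprocity}]
By Green's formula, the nonlinear part of \eqref{assumption} implies that
\begin{equation} \label{known}
\int_M q u_{f,t}^m \Psi \,dV
\end{equation}
is the same for the two manifolds when $t = 0$ and $f > 0$ is small. Analyticity along rays extends this to all smooth $f > 0$. Choose smooth $\varphi_k \geq 0$ such that $\varphi_k \,dS_{g_1}$ converges weakly to $\sum_{x_0 \in E} \delta_{x_0}$. By \eqref{densities}, $P_j \varphi_k \to \Psi_j$ uniformly on $\supp(q_j)$ for both $j$. Using the data $f + t \varphi_k$, we see that \eqref{known} is the same for the two manifolds for all $t \geq 0$.

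By the symmetry of $W(I+GW)^{-1}$,
\[
\p_s \Big|_{s=0} \int_M q u_{f+sh,t}^m \Psi \,dV = \p_t \int_M q u_{f,t}^m Ph \,dV.
\]
Hence the difference of the two values of $\int q u_{f,t}^m Ph \,dV$ does not depend on $t$. Differentiating with respect to $f$ in the direction $h$, we find that $B^1_{f,t}(h) - B^2_{f,t}(h)$ does not depend on $t$. By Lemma \ref{lemma_limit} it does not depend on $f$ either. It tends to zero when $t = 0$ and $f \to 0$. Therefore
\begin{equation} \label{b_equal}
B^1_{f,0} = B^2_{f,0} \qquad \text{for all smooth } f > 0.
\end{equation}

Polarizing in $h$ and integrating along the segment from $0$ to $f$, we conclude that
\[
\int_M q u_{f,0}^m Ph \,dV = \int_{\p M} \p_{\nu} (u_{f,0} - Pf) \, h \,dS
\]
is the same for the two manifolds. The terms of its power series are polynomials in $f$. They agree for positive $f$, hence for all $f$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}

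The lowest order term in Theorem \ref{thm_reciprocity} is $\int q (Pf)^m Ph \,dV$. Since $m+1 \geq 4$ and $P1 = 1$, polarization gives \eqref{quartic}.

Let $O$ be the union of those components of $M \setminus \supp(q)$ that meet $\p M$, and put
\[
U = \{ q > 0 \}, \qquad K = M \setminus O, \qquad X = \p K.
\]
Then $K \subset M^{\inter}$ is compact and $X \subset \ol{U} \subset K$. In particular $K$ is the closure of its interior. A smooth function is called \emph{flat} on a set if it vanishes there together with all its derivatives.

We use the Lax--Malgrange theorem \cite{Lax, Malgrange}: if $Z \subset M^{\inter}$ is compact and each component of $M \setminus Z$ meets $\p M$, then any function harmonic near $Z$ is a limit, in $C^{\infty}$ on a neighborhood of $Z$, of functions $Pf$ with $f \in C^{\infty}(\p M)$. It follows that the functions $Pf$ separate interior points. Together with the local existence of harmonic functions with prescribed jets \cite{Bers}, it also shows that their $2$-jets at an interior point fill the hyperplane defined by $\Delta_g u = 0$. Define
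\[
\mH = \{ u \in C^{\infty}(M) \,:\, \Delta_g u = 0 \text{ on } K \}.
\]

\begin{lem} \label{lemma_runge}
\begin{enumerate}
\item[(a)] The smooth functions that coincide near $K$ with some $Pf$ are dense in $\mH$ for the topology of $C^{\infty}(M)$.
\item[(b)] Let $p \in X$, and let $\rho \geq 0$ be continuous on $K$ and positive on $U$ near $p$. There are functions $v_k = P h_k$ with $\int_K \rho v_k^2 \,dV = 1$ and $\abs{v_k} \leq 1/k$ on $K \setminus B(p,1/k)$, whose maximum over $K$ is attained only in $B(p,1/k)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $u \in \mH$, then $\Delta_g u$ is flat on $K$. Let $\chi_{\eps}$ be cutoff functions, equal to $1$ near $K$ and supported within distance $\eps$ of $K$, with $\abs{\nabla^l \chi_{\eps}} \leq C_l \eps^{-l}$. Then $u + G(\chi_{\eps} \Delta_g u)$ is harmonic near $K$ and tends to $u$ in $C^{\infty}(M)$. Approximate it near $K$ by functions $Pf$, and cut off the error.

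(b) For large $k$ choose a small closed ball $B_k \subset U \cap B(p,1/k)$. The complement of $Z = (K \setminus B(p,1/k)) \cup B_k$ is the union of $O$ and of the connected set $B(p,1/k) \setminus B_k$, which meets $O$. Hence some $Ph$ is as close as we wish to $1$ on $B_k$ and to $0$ on the rest of $Z$. Multiply it by a positive constant.
\end{proof}

We first identify the sets $X_1$ and $X_2$.

\begin{lem} \label{lemma_edge}
There is a smooth map $F$ from a neighborhood of $X_1$ into $M_2$, which restricts to a homeomorphism $X_1 \to X_2$, such that for all $f \in C^{\infty}(\p M)$ one has
\begin{equation} \label{edge}
P_1 f = (P_2 f) \circ F, \qquad G_1(q_1 P_1 f) = G_2(q_2 P_2 f) \circ F \qquad \text{on } X_1.
\end{equation}
\end{lem}
\begin{proof}
Let $p \in X_1$, and take $h_k$ from Lemma \ref{lemma_runge}(b) with $\rho = q_1$. By \eqref{quartic}, both $\mu_k^j = q_j (P_j h_k)^2 \,dV_{g_j}$ are probability measures, and
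\[
\int (P_2 f - P_1 f(p))^2 \,d\mu_k^2 = \int (P_1 f - P_1 f(p))^2 \,d\mu_k^1 \to 0.
\]
Any weak limit of $\mu_k^2$ is thus supported at points $y \in K_2$ where $P_2 f(y) = P_1 f(p)$ for all $f$. There is at most one such point. We call it $F(p)$, so that $\mu_k^2 \to \delta_{F(p)}$.

By compactness we can choose $f_1, \ldots, f_N$ such that $\iota_j = (P_j f_1, \ldots, P_j f_N)$ embeds a neighborhood of $K_j$ in $\R^N$ for both $j$. Let $\pi$ be a smooth retraction of a tubular neighborhood of the image of $\iota_2$ onto that image. Then
\begin{equation} \label{def_f}
F = \iota_2^{-1} \circ \pi \circ \iota_1
\end{equation}
extends $F$ smoothly to a neighborhood of $X_1$.

The same construction gives a map $X_2 \to K_1$. By the maximum principle it follows that
\begin{equation} \label{max}
\max_{K_1} P_1 f = \max_{K_2} P_2 f.
\end{equation}
Suppose that $F(p) \in K_2^{\inter}$. The function $P_1 h_k$ attains its maximum over $K_1$ at some $p_k \in X_1$, and $p_k \to p$. For large $k$, \eqref{max} shows that $P_2 h_k$ has a local maximum at $F(p_k)$. By the strong maximum principle and unique continuation $h_k$ is constant, which contradicts its choice. Thus $F(X_1) \subset X_2$, and by symmetry $F: X_1 \to X_2$ is a homeomorphism.

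To prove the second identity in \eqref{edge}, fix $f > 0$ and write $W = W_{f,0}$ and $b_k = W^{1/2} P h_k$. By \eqref{def_b},
\[
B_{f,0}(h_k) = \big( (I + W^{1/2} G W^{1/2})^{-1} b_k, b_k \big)_{L^2}.
\]
The operator here differs from $I$ by a compact operator. On both manifolds $b_k$ is bounded in $L^2$ and concentrates at a point, so it tends weakly to zero. Hence $B_{f,0}(h_k) = m \int u_{f,0}^{m-1} \,d\mu_k + o(1)$, and \eqref{b_equal} shows that the two solutions $u_{f,0}$ take the same value at $p$ and $F(p)$ respectively. The same is then true of $G(q u_{f,0}^m) = Pf - u_{f,0}$, and of its lowest order term $G(q (Pf)^m)$. Differentiating the latter at $f = 1$ finishes the proof.
\end{proof}

By \eqref{max} and Lemma \ref{lemma_runge}(a), the map $P_1 f \mapsto P_2 f$ extends by uniform limits on $K_j$ to a linear map $T: \mH_1 \to C(K_2)$. The function $Tu$ is harmonic in $K_2^{\inter}$, and $Tu \circ F = u$ on $X_1$. The identity \eqref{quartic} extends to the pairs $(u, Tu)$.

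The next lemma improves \eqref{edge} to infinite order. This is automatic where $X_1$ is irregular, so the work lies in the smooth parts.

\begin{lem} \label{lemma_flat}
For every $f \in C^{\infty}(\p M)$, the function $(P_2 f) \circ F - P_1 f$ is flat on $X_1$.
\end{lem}
\begin{proof}
Call a point of $X$ \emph{regular} if near it $X$ is contained in a smooth hypersurface. Let $X'$ be the complement in $X_1$ of the closure of the regular points. If a smooth function vanishes on a relatively open part of $X'$, so does its differential, by the implicit function theorem. By induction the function is flat there. This proves the claim on $X'$, and by continuity it remains to consider regular points.

Near a regular point $p \in X_1$, each side of the hypersurface lies either in $O_1$ or in $K_1$. Both cases occur, since $p \in \ol{O}_1 \cap \ol{U}_1$. Thus $K_1$ is a smooth domain near $p$. Since $\iota_1(X_1) = \iota_2(X_2)$, the point $F(p)$ is also regular, and $F$ is a diffeomorphism between the two hypersurfaces. In this proof $\p_{\nu}$ is the outer normal derivative for $K_j$.

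\smallskip
\emph{Step 1: test functions.} Choose a small smooth ball $D$ with $D \subset O_1$, whose boundary contains a neighborhood of $p$ in $X_1$. For $\varphi \in C^{\infty}(\p D)$ let $u_{\varphi}$ be harmonic in $M_1 \setminus \ol{D}$ with boundary values $\varphi$ on $\p D$ and $0$ on $\p M$. Extended smoothly into $D$, it belongs to $\mH_1$. Put
\[
\mH_p = \{ u \in \mH_1 \,:\, u = 0 \text{ on a neighborhood of $p$ in $X_1$} \}.
\]

Let $w = u_{\varphi}$, where $\varphi \geq 0$ vanishes exactly on a small closed disc about $p$ in $X_1$. Then $w \in \mH_p$ is positive on $K_1$ outside the disc, and $Tw$ is positive on $K_2$ outside the image of the disc. The last statement follows from the strong maximum principle, since no component of $K_2^{\inter}$ has its whole boundary in that image. By the Hopf lemma, $\p_{\nu} w(p) < 0$ and $\p_{\nu} Tw(F(p)) < 0$.

\smallskip
\emph{Step 2: normal derivatives.} We claim that
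\begin{equation} \label{kernel}
u \in \mH_p, \quad \p_{\nu} u(p) = 0 \quad \Longrightarrow \quad \p_{\nu} Tu(F(p)) = 0.
\end{equation}
Take $v_k$ from Lemma \ref{lemma_runge}(b) with $\rho = q_1 w^2$. By \eqref{quartic}, $\sigma_k = q_2 (Tw)^2 (Tv_k)^2 \,dV$ is a probability measure on $K_2$. If $u$ is as in \eqref{kernel}, then $u/w \to 0$ at $p$ from inside $K_1$. Therefore
\begin{equation} \label{variance}
\int q_2 (Tu)^2 (Tv_k)^2 \,dV = \int q_1 u^2 v_k^2 \,dV \to 0.
\end{equation}

Let $y$ be in the support of a weak limit of $\sigma_k$. By \eqref{variance}, $Tu(y) = 0$ for all $u$ as in \eqref{kernel}. Hence there is a constant $a$ with $Tu(y) = a \, \p_{\nu} u(p)$ for all $u \in \mH_p$. Now $\abs{T u_{\varphi}(y)} \leq \sup \abs{\varphi}$. On the other hand, $\p_{\nu} u_{\varphi}(p)$ is unbounded on the set of $\varphi$ that vanish near $p$ and satisfy $\abs{\varphi} \leq 1$, because the kernel of a DN map has size comparable to $d(x,p)^{-n}$ near the diagonal. Thus $a = 0$. In particular $Tw'(y) = 0$ for every function $w'$ of the type constructed in Step 1, however small its disc. This forces $y = F(p)$.

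We have shown that $\sigma_k \to \delta_{F(p)}$. By boundary regularity, $Tu/Tw$ is continuous up to the boundary near $F(p)$. By \eqref{variance} its $L^2(\sigma_k)$ norm tends to zero. So it vanishes at $F(p)$, which proves \eqref{kernel}.

\smallskip
\emph{Step 3: boundary determination.} Let $S \subset X_1$ be a small connected neighborhood of $p$ on which $w = 0$, and identify $S$ with $F(S)$. The function $c = \p_{\nu} Tw/\p_{\nu} w$ is smooth and positive on $S$. Applying \eqref{kernel} at each point of $S$, we see that for $u \in \mH_1$ the value of $\p_{\nu} Tu - c \,\p_{\nu} u$ at a point depends only on the germ of $u|_S$ there. By Peetre's theorem, after shrinking $S$, there is a real differential operator $L$ on $S$ with
\[
\p_{\nu} Tu - c \,\p_{\nu} u = L(u|_S), \qquad u \in \mH_1.
\]
Taking $u = 1$ gives $L1 = 0$.

Let $A_1$ be the linear DN map of $M_1 \setminus D$, and let $A_2$ be that of a small smooth subdomain of $K_2$ whose boundary contains $S$. For $\varphi \in C^{\infty}_c(S)$, the difference between $Tu_{\varphi}$ and the harmonic extension of $\varphi$ to this subdomain vanishes on $S$ and is bounded by $2 \sup \abs{\varphi}$. All its derivatives are then locally bounded on $S$ by multiples of $\sup \abs{\varphi}$. Hence the pseudodifferential operator $A_2 - cA_1 - L$ is smoothing on $S$.

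It follows that $L$ has order at most one. Its first order symbol is imaginary, while that of $A_2 - c A_1$ is real. Since $L1 = 0$, we get $L = 0$ and $\abs{\xi}_{g_2} = c \abs{\xi}_{g_1}$ on $T^* S$. In particular $dS_{g_2} = c^{1-n} dS_{g_1}$. As $A_j$ is symmetric with respect to $dS_{g_j}$, the commutator $[c^{2-n}, A_1]$ is smoothing. Its principal symbol shows that $c$ is constant.

The metrics $g_1$ and $c^2 g_2$ therefore have DN maps with the same full symbol on $S$. For $n \geq 3$ this symbol determines the Taylor series of the metric in boundary normal coordinates \cite{LU}. Let $\kappa$ be the local diffeomorphism identifying these coordinates for $g_1$ and $c^2 g_2$. The functions $P_1 f$ and $(P_2 f) \circ \kappa$ have the same Cauchy data on $S$, and they solve equations whose coefficients agree to infinite order on $S$. So their difference is flat on $S$. In particular $\iota_1 - \iota_2 \circ \kappa$ is flat on $S$, and by \eqref{def_f} the maps $F$ and $\kappa$ agree to infinite order on $S$. This proves the lemma.
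\end{proof}

By Lemma \ref{lemma_flat}, $d\iota_2 \circ dF = d\iota_1$ on $X_1$. Since $F$ is injective on the compact set $X_1$, it is a diffeomorphism $N_1 \to N_2$ between open neighborhoods of $X_1$ and $X_2$. We may assume that every component of $N_1$ meets $X_1$.

\begin{lem} \label{lemma_sides}
One has $F(K_1 \cap N_1) = K_2 \cap N_2$.
\end{lem}
\begin{proof}
Each component of $N_j \setminus X_j$ lies in $O_j$ or in $K_j$. By symmetry it suffices to exclude a component $C \subset O_1$ with $F(C) \subset K_2$.

Take a point of $C$ close to $X_1$, and let $p$ be a nearest point of $X_1$. Let $D$ be the geodesic ball centered at their midpoint with $p \in \p D$. Then $D \subset C$, and $d(x,D) \geq c \, d(x,p)^2$ for $x \in K_1$. Let $u$ be harmonic outside $D$, equal to $1$ on $\p D$ and to $0$ on $\p M$, and extend it smoothly into $D$. By the Hopf lemma, $u \leq 1 - c' d(x,p)^2$ on $K_1$, and $\nabla u(p)$ is nonzero and points into $D$.

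Approximate $u$ by Lemma \ref{lemma_runge}(a), and correct the $1$-jet at $p$ by adding a small harmonic function. This gives $f$ such that $P_1 f \leq 1$ on $K_1$ and $P_1 f$ has the same $1$-jet at $p$ as $u$. By Lemma \ref{lemma_flat}, $P_2 f > 1$ at some points of $F(D) \subset K_2$. This contradicts \eqref{max}.
\end{proof}

\begin{lem} \label{lemma_metric}
The tensor $F^* g_2 - g_1$ is flat on $X_1$. Moreover, if $p \in X_1$ and $a \to p$ in $O_1$, then
\begin{equation} \label{green_limit}
T(G_1(a,\,\cdot\,)) \to G_2(F(p),\,\cdot\,) \quad \text{in } L^2(q_2 \,dV).
\end{equation}
\end{lem}
\begin{proof}
Write $G_a = G_1(a,\,\cdot\,)$. Near $K_1$ it agrees with an element of $\mH_1$, so $TG_a$ is defined. Let $\mathcal{A}_j$ be the closure of the functions $P_j f$ in $L^2(q_j \,dV)$. By \eqref{quartic}, $T$ induces a unitary map $\mathcal{A}_1 \to \mathcal{A}_2$. Since $q_1$ is flat on $\ol{O}_1$, we have $q_1(x) \leq C_l \, d(x,a)^l$ for all $l$, uniformly in $a \in \ol{O}_1$. Dominated convergence gives $G_a \to G_1(p,\,\cdot\,)$ in $\mathcal{A}_1$. In the same way $G_2(F(p),\,\cdot\,) \in \mathcal{A}_2$. The second identity in \eqref{edge} says that the unitary map takes $G_1(p,\,\cdot\,)$ to $G_2(F(p),\,\cdot\,)$. This proves \eqref{green_limit}.

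Put $\tilde{g} = F^* g_2$. By Lemma \ref{lemma_flat}, $\Delta_{\tilde{g}} P_1 f$ is flat on $X_1$ for all $f$. Near $p$, the $2$-jets of finitely many functions $P_1 f$ form a smooth frame for the bundle of $2$-jets annihilated by $\Delta_{g_1}$. Complete this to a frame for all $2$-jets by a section on which $\Delta_{g_1}$ equals $1$, and let $\lambda$ be the value of $\Delta_{\tilde{g}}$ on that section. Then the coefficients of $\Delta_{\tilde{g}} - \lambda \Delta_{g_1}$ are flat on $X_1$ near $p$. The second order coefficients show that $\lambda > 0$ near $p$ and that $\lambda \tilde{g} - g_1$ is flat on $X_1$. Since $n \geq 3$, the first order coefficients show that $d\lambda$ is flat on $X_1$. It remains to prove that $\lambda(p) = 1$.

Let $\chi$ be a cutoff function with small support, equal to $1$ near $p$. For $a \in O_1$ close to $p$ consider
\[
z_a = TG_a - (\chi G_a) \circ F^{-1} \quad \text{on } K_2.
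\]
This function is continuous by Lemma \ref{lemma_sides}, and it is bounded on $X_2$ uniformly in $a$. For $x \in K_1$ we have $d(x,X_1) \leq d(x,a)$, and the derivatives of $G_a$ of order at most two are $O(d(x,a)^{-n})$. By flatness, $\Delta_{\tilde{g}} G_a = (\Delta_{\tilde{g}} - \lambda \Delta_{g_1}) G_a$ is uniformly bounded on $K_1 \cap \supp(\chi)$. Thus $\abs{\Delta_{g_2} z_a} \leq C$ in $K_2^{\inter}$, and comparison with $G_2(1)$ gives $\abs{z_a} \leq C'$ uniformly in $a$.

By \eqref{green_limit}, $G_2(F(p),F(x)) - G_1(p,x)$ is bounded for $x \in F^{-1}(U_2)$ near $p$. Such points accumulate at $p$. As $x \to p$, both terms tend to infinity and their ratio tends to $\lambda(p)^{(n-2)/2}$. Hence $\lambda(p) = 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We determine in turn the metric in $K$, the metric in all of $M$, and $q$.

Let $M_3$ be obtained by gluing $\ol{O}_1$ to $K_2$ along $F: X_1 \to X_2$. By Lemma \ref{lemma_sides}, this compact space is covered by open copies of $O_1 \cup N_1$ and $K_2 \cup N_2$ with transition map $F$. It is thus a smooth manifold with boundary $\p M$. Define $g_3 = g_1$ on $O_1$ and $g_3 = g_2$ on $K_2$. In $N_1$ we have
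\[
g_3 = g_1 + 1_{K_1} (F^* g_2 - g_1),
\]
which is smooth by Lemma \ref{lemma_metric}. Similarly, by Lemma \ref{lemma_flat}, the function equal to $P_1 f$ on $O_1$ and to $P_2 f$ on $K_2$ is smooth. It is harmonic for $g_3$, and therefore
\[
\Lambda_{g_3,0} = \Lambda_{g_1,0}.
\]
Every component of $M_3$ meets $\ol{O}_1$, and hence $\p M$. Since the kernel of $\Lambda_{g_3,0}$ consists of the constants, $M_3$ is connected.

Theorem \ref{thm_linear} gives an isometry $\Phi: M_1 \to M_3$ fixing $\p M$. It is the identity near $\p M$. Since every component of $O_1$ meets $\p M$, and local isometries are determined by their germs, it is the identity on $O_1$. Thus $\Phi$ maps $K_1$ isometrically onto $K_2$, it equals $F$ on $X_1$, and
\begin{equation} \label{interior}
P_1 f = (P_2 f) \circ \Phi \quad \text{on } K_1.
\end{equation}

It follows that $Tu \circ \Phi = u$ on $K_1$ for $u \in \mH_1$. If $y \in \Phi^{-1}(U_2)$, then \eqref{green_limit} shows that
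\[
x \mapsto G_1(x,y) - G_2(\Phi(x),\Phi(y))
\]
vanishes on $X_1$. This function is harmonic in $K_1^{\inter}$, since the two point sources cancel. Hence it vanishes on $K_1$.

Choose a small ball $D$ with $\ol{D} \subset \Phi^{-1}(U_2)$, and identify a neighborhood of $\ol{D}$ with its image under $\Phi$. The single layer operators on $\p D$ defined by $G_1$ and $G_2$ coincide. The inverse of this operator is the sum of the DN map of $D$ and the DN map of $M_j \setminus D$ on $\p D$, with zero Dirichlet condition on $\p M$. So the latter maps coincide as well. Theorem \ref{thm_linear} with $\Gamma = \p D$ gives an isometry $M_1 \setminus D \to M_2 \setminus \Phi(D)$ that equals $\Phi$ on $\p D$, and hence near $\p D$. Extending it by $\Phi$ gives an isometry $\Theta: M_1 \to M_2$. By \eqref{interior}, the harmonic functions $P_1 f$ and $(P_2 f) \circ \Theta$ agree in $D$, and therefore everywhere. Thus $f = f \circ \Theta$ on $\p M$ for all $f$, which means that $\Theta|_{\p M} = \mathrm{Id}$.

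We may now assume that $(M_1,g_1) = (M_2,g_2) = (M,g)$. Let $u_j$ be the positive solution of $\Delta_g u_j = q_j u_j^m$ with boundary value $1$, and let $W_j = m q_j u_j^{m-1}$. By \eqref{b_equal}, the operators $-\Delta_g + W_j$ have the same DN map $A$. Let $c_j > 0$ solve $\Delta_g c_j = W_j c_j$ with boundary value $1$. Both metrics $c_j^{4/(n-2)} g$ have the DN map $f \mapsto Af - f A1$. They agree near $\p M$, by unique continuation for $c_1 - c_2$. By Theorem \ref{thm_linear} they are related by a conformal diffeomorphism of $(M,g)$ fixing $\p M$. Such a map is the identity \cite{Lionheart}. Hence $c_1 = c_2$ and $W_1 = W_2$. Finally, $u_1$ and $u_2$ solve the same linear equation $\Delta_g u = m^{-1} W_1 u$ with the same boundary value. So $u_1 = u_2 > 0$, and $q_1 = q_2$.
\end{proof}

\section{Proof of Theorem \ref{thm_euclid}}

Let $c_j$ solve $\Delta c_j = V_j c_j$ in $\Omega$ with $c_j = 1$ on $\p \Omega$. The eigenvalue assumption gives $c_j > 0$. Let $e$ be the Euclidean metric. The substitution $u = c_j w$ turns the $j$th equation into
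\[
\Delta_{g_j} w + \tilde{q}_j w^m = 0, \qquad g_j = c_j^{\frac{4}{n-2}} e, \qquad \tilde{q}_j = c_j^{m+1-\frac{2n}{n-2}} q_j.
\]
The Dirichlet data are unchanged, and
\[
\p_{\nu} u(x_0) = \p_{\nu} w(x_0) + f(x_0) \, \p_{\nu} c_j(x_0).
\]
The number $\p_{\nu} c_j(x_0)$ is the first linearization of the measurement in the direction $f = 1$, so it does not depend on $j$. Hence $(g_j, \tilde{q}_j)$ satisfy \eqref{assumption}. The diffeomorphism given by Theorem \ref{thm_main} is conformal for $e$ and fixes $\p \Omega$, so it is the identity. Thus $c_1 = c_2$ and $\tilde{q}_1 = \tilde{q}_2$, which gives $V_1 = V_2$ and $q_1 = q_2$. The same proof works with any known metric in place of $e$. \qed

\begin{rmk} \label{rmk_sharp}
Both theorems fail for $q_1 = q_2 = 0$ (compare the linear counterexamples in \cite{FLLZ}). Let $(M,g)$ be arbitrary, let $\Psi = P(\,\cdot\,,x_0)$, and let $0 \not\equiv \varphi \in C^{\infty}_c(M^{\inter})$ be small. Then
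\[
V = \frac{\Delta_g \varphi}{\Psi + \varphi}
\]
is small and nonzero, and $\Psi + \varphi$ is the Poisson kernel of $-\Delta_g + V$ with pole $x_0$. At $x_0$, the DN maps of $-\Delta_g + V$ and $-\Delta_g$ differ by
\[
\int_M V (\Psi + \varphi) Pf \,dV_g = \int_M (\Delta_g \varphi) Pf \,dV_g = 0.
\]
The substitution above then gives a metric $c^{4/(n-2)} g \neq g$ with the same data at $x_0$ as $g$. By \cite{Lionheart}, no isometry fixing $\p M$ relates the two metrics.
\end{rmk}

\appendix

\section{Proof of Theorem \ref{thm_linear}}

The main theorem of \cite{OpenAI} states the following. Let $N$ be a compact connected smooth manifold of dimension at least three, and let $\Sigma \subset \p N$ be nonempty and open. If two smooth metrics on $N$ have the same DN energy form for Dirichlet data supported in $\Sigma$, then they are related by a diffeomorphism of $N$ fixing $\Sigma$. We need to compare manifolds that are not known to be diffeomorphic, and we do so by attaching both of them to a third one in two different orders.

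Let $Y$ be the connected sum of a closed ball with two copies of the smooth manifold $M_1$, attached along two small congruent interior balls. Let $\Sigma$ be an open cap in the boundary sphere of the large ball, and let $\Gamma'$, $\Gamma''$ be the two copies of $\Gamma$ in $\p Y$. There is a diffeomorphism of the large ball which is the identity near its boundary and exchanges the small balls by translations. It extends to a diffeomorphism $\tau$ of $Y$ exchanging the two copies of $M_1$.

Form $N_{12}$ by attaching $M_1$ to $Y$ along $\Gamma'$ and $M_2$ along $\Gamma''$, and form $N_{21}$ by attaching them in the opposite order. We use boundary normal collars in $M_j$, and collars in $Y$ that correspond under $\tau$. Then $\tau$ extends to a diffeomorphism $N_{12} \to N_{21}$ that is the identity near $\Sigma$. Since $g_1 = g_2$ near $\Gamma$, we can choose one metric on $Y$ which, together with $g_1$ and $g_2$, gives smooth metrics on both manifolds.

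Take a harmonic function on $N_{12}$ with boundary values supported in $\Sigma$. Keep it on $Y$, and extend it harmonically to the attached pieces of $N_{21}$, with the same values on $\Gamma' \cup \Gamma''$ and with zero values on their remaining boundary. The normal derivatives match by hypothesis, so the result is harmonic on $N_{21}$. Hence the two manifolds have the same DN form on $\Sigma$.

Applying the quoted theorem after pulling back by $\tau$, we get an isometry $N_{12} \to N_{21}$ fixing $\Sigma$. It is the identity near $\Sigma$, and therefore on the connected set $Y$. Consequently it maps the piece attached along $\Gamma'$ in $N_{12}$ onto the piece attached along $\Gamma'$ in $N_{21}$. This is the required isometry $M_1 \to M_2$. \qed

\end{document}
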